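\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\D{\mathcal{D}}
\def\eps{\varepsilon}

\begin{document}

\title[Convexity and free boundary regularity for the $p$-Laplacian]
{On the convexity of blow-ups and the regularity\\ of the free boundary in the $p$-obstacle problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Obstacle problem; $p$-Laplacian; free boundary; convexity.}
\subjclass[2020]{35R35, 35J92}

\begin{abstract}
We consider the obstacle problem $\Delta_p u=\chi_{\{u>0\}}$, $u\geq0$, for any $p>2$ and in any dimension.
The operator degenerates at every free boundary point, and the classical proof that blow-ups are convex does not apply.

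We show that convexity improves from one scale to the next.
If $u$ is uniformly close to a convex function in a ball, then at each free boundary point of the half ball it is convex up to an error $Cr^\beta$ at scale $r$, for every $\beta<2$.
This error is negligible compared with the size $r^{p/(p-1)}$ of the solution.
We deduce that Caffarelli's dichotomy holds in a full neighborhood of any point, regular or singular, that has one convex blow-up.
At each free boundary point of that neighborhood, either the free boundary is $C^{1,\alpha}$, or the contact set lies at every scale $r$ in a slab of width $Cr^{1+\gamma}$, for every $\gamma<(p-2)/p$.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns weak solutions of
\begin{equation}\label{pb}
\Delta_p u=\chi_{\{u>0\}},\qquad u\geq0\qquad\textrm{in}\quad\Omega\subset\R^n,
\end{equation}
where $\Delta_pu={\rm div}(|\nabla u|^{p-2}\nabla u)$ and $2<p<\infty$.
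They arise when one minimizes
\[\int_\Omega\Big(\frac1p|\nabla v|^p+v\Big)\]
among nonnegative functions with given boundary values.
Throughout, $p'=p/(p-1)\in(1,2)$.

For $p=2$ the free boundary $\partial\{u>0\}$ is described by Caffarelli's dichotomy \cite{Caf77,Caf98}: at each of its points, either it is smooth or the contact set $\{u=0\}$ has density zero.
The proof rests on the convexity of blow-ups.

For $p\neq2$ the difficulty lies at the free boundary points where $\nabla u=0$.
Figalli, Krummel, and Ros-Oton \cite{FKR17} studied such points in the problem with a smooth obstacle $\varphi$, where they are confined to $\{\nabla\varphi=0\}$.
They found free boundaries with corners, and they singled out the lack of convexity of blow-ups as a major obstruction to a finer theory.
In \eqref{pb} \emph{every} free boundary point is degenerate.
Karp, Kilpel\"ainen, Petrosyan, and Shahgholian \cite{KKPS00} proved that $\sup_{B_r(x_0)}u\simeq r^{p'}$ at each such point $x_0$.
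Hence the rescalings $r^{-p'}u(x_0+rx)$ have nonzero limits along sequences $r\downarrow0$, which we call blow-ups.
The free boundary is porous \cite{KKPS00} and has locally finite $\mathcal H^{n-1}$ measure \cite{LS03}; see also \cite{CLRT14}.
We know of no published result on its smoothness or on the convexity of general blow-ups.

Caffarelli's argument applies the maximum principle to $\partial_{ee}u$.
For $p>2$ this function is unbounded and does not solve the linearized equation, so we work with the following quantity instead.

\begin{defi}
The \emph{convexity defect} of $u$ in a ball $B$ is
\[\D(u,B)=\sup_{x_1,x_2\in B,\ \theta\in[0,1]}\Big\{u\big(\theta x_1+(1-\theta)x_2\big)-\theta u(x_1)-(1-\theta)u(x_2)\Big\}.\]
\end{defi}

Note that $0\leq\D(u,B)\leq2\|u-v\|_{L^\infty(B)}$ for every convex function $v$.
Our first theorem says that a small defect decays almost quadratically.

\begin{thm}\label{thm-convex}
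Let $p>2$ and $\beta\in(p',2)$.
There are $\eps_0>0$ and $C$, depending only on $n$, $p$, and $\beta$, with the following property.
If $u$ solves \eqref{pb} in $B_1$ and
\begin{equation}\label{small}
\D(u,B_1)\leq\eps_0,
\end{equation}
then for every $x_0\in\{u=0\}\cap B_{1/2}$ we have
\[\D\big(u,B_r(x_0)\big)\leq C\,\D(u,B_1)\,r^\beta\qquad\textrm{for}\quad r\in(0,1/2].\]
In particular, all blow-ups at all free boundary points in $B_{1/2}$ are convex.
\end{thm}

\begin{rem}
Condition \eqref{small} involves no flatness, no thickness of the contact set, and no reference profile.
It holds near the half-space solutions $\frac1{p'}(x\cdot\nu)_+^{p'}$, and near the singular solutions
\begin{equation}\label{cyl}
\frac{1}{p'}\,m^{-\frac1{p-1}}\big(x_1^2+\dots+x_m^2\big)^{p'/2},\qquad 1\leq m\leq n.
\end{equation}
It also holds near the convex homogeneous planar solutions described in \cite{Hom26}.
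The proof requires neither a classification of blow-ups nor their homogeneity.
\end{rem}

Our second theorem is the dichotomy.
Let ${\rm MD}(E)$ be the infimum of the distances between two parallel hyperplanes that enclose the set $E$.

\begin{thm}\label{thm-dich}
Let $p>2$ and $0<\gamma<\frac{p-2}{p}$.
There are $\eps_0>0$ and $C$, depending only on $n$, $p$, and $\gamma$, with the following property.
If $u$ solves \eqref{pb} in $B_1$ and \eqref{small} holds, then each $x_0\in\partial\{u>0\}\cap B_{1/2}$ satisfies exactly one of these alternatives.
\begin{itemize}
\item[(i)] Near $x_0$, the set $\{u>0\}$ is the region above a $C^{1,\alpha}$ graph, for some $\alpha>0$.
The only blow-up at $x_0$ is $\frac1{p'}(x\cdot\nu)_+^{p'}$, where $\nu$ is the inner unit normal.
\item[(ii)] For all $r\in(0,1/4)$,
\[{\rm MD}\big(\{u=0\}\cap B_r(x_0)\big)\leq Cr^{1+\gamma}.\]
\end{itemize}
\end{thm}

\begin{rem}
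For the Laplacian, the corresponding estimate in \cite{Caf77} has a logarithmic modulus.
The power in (ii) comes from the gap between $p'$ and $2$, which closes as $p\downarrow2$.
\end{rem}

Rescaling the two theorems gives statements in which $\eps_0$ no longer appears.

\begin{cor}\label{cor}
Let $p>2$ and let $u$ solve \eqref{pb}.
\begin{itemize}
\item[(a)] Suppose that one blow-up of $u$ at a free boundary point is convex.
Then, at every free boundary point in a neighborhood, all blow-ups are convex, and either {\rm(i)} holds or the contact set has density zero.
\item[(b)] Suppose that $\Omega=\R^n$, that $u(0)=0$, and that $R_j^{-p'}u(R_jx)$ converges locally uniformly to a convex function along one sequence $R_j\to\infty$.
Then $u$ is convex.
\end{itemize}
\end{cor}

\begin{rem}
We do not prove that every blow-up is convex, so our results fall short of the unconditional analogue of Caffarelli's theorem.
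They show that the set of points without a convex blow-up is closed, and that the dichotomy holds everywhere else.
Any such point $x_0$ must satisfy $\D(u,B_r(x_0))>\eps_0r^{p'}$ at \emph{all} scales.
In particular, no such point can be produced by a small perturbation of \eqref{cyl} or of any other convex solution.
\end{rem}

The proof of Theorem \ref{thm-convex} draws on several known ideas.
The function that we maximize is a variant of Korevaar's concavity function \cite{Kor83}.
Testing with square roots of the coefficients and reversing one direction are devices of Ishii and Lions \cite{IL90}.
Penalties of high power were used to avoid critical points in \cite{JLM01}, and sup-convolutions of variable radius come from \cite{Caf87}.
Two-point and three-point maximum principles have recently given sharp estimates for the $p$-Poisson equation \cite{LO26,Sha26}.

The main point here is the following.
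Near the free boundary, the coefficients of $\Delta_p$ are extremely sensitive to errors in the gradient.
We let the middle point of the triple leave the segment joining the other two, and we move it slightly faster than them.
The right-hand side of \eqref{pb} then produces a positive term that grows as $|\nabla u|\downarrow0$.
When $p>2$, it grows fast enough to absorb those errors.

Section \ref{sec-convex} contains the proof of Theorem \ref{thm-convex}.
Theorem \ref{thm-dich} and Corollary \ref{cor} are proved in Section \ref{sec-fb}.

\section{Improvement of convexity}\label{sec-convex}

We use three standard facts about solutions of \eqref{pb}.

First, $u\in C^{1,\alpha_0}_{\rm loc}$ for some $\alpha_0=\alpha_0(n,p)>0$.
If $u(x_0)=0$ and $B_{2r}(x_0)\subset\Omega$, then the Harnack inequality \cite{Ser64} and the estimates of \cite{DiB83,Tol84} give
\begin{equation}\label{growth}
\|u\|_{L^\infty(B_r(x_0))}+r\|\nabla u\|_{L^\infty(B_r(x_0))}+r^{1+\alpha_0}[\nabla u]_{C^{\alpha_0}(B_r(x_0))}\leq C(n,p)\,r^{p'}.
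\end{equation}

Second, if $u(x_0)>0$ and $\overline{B_r}(x_0)\subset\Omega$, then
\begin{equation}\label{nondeg}
\max_{\partial B_r(x_0)}u\geq u(x_0)+c_0r^{p'},\qquad c_0=\tfrac1{p'}\,n^{-\frac1{p-1}}.
\end{equation}
Otherwise, for small $t>0$, the function $u(x_0)-t+c_0|x-x_0|^{p'}$ would lie above $u$ on the boundary of $\{u>0\}\cap B_r(x_0)$.
Its $p$-Laplacian equals $1$, so the comparison principle would give a contradiction at $x_0$.

Third, near any point where $\nabla u\neq0$, the solution is positive and smooth, and
\begin{equation}\label{nondiv}
{\rm tr}\big(A(\nabla u)D^2u\big)=1,\qquad A(\xi)=|\xi|^{p-2}\Big({\rm Id}+(p-2)\frac{\xi\otimes\xi}{|\xi|^2}\Big).
\end{equation}

Theorem \ref{thm-convex} will follow by iterating the next lemma.
It is essential that $C_1$ does not depend on $\delta$.

\begin{lem}\label{lem-step}
Let $p>2$, $\lambda\in(1,2)$, and $M\geq1$.
There is $C_1=C_1(n,p,\lambda,M)$ such that, for every $\delta\in(0,1)$, there is $\eps_1=\eps_1(n,p,\lambda,M,\delta)>0$ with the following property.
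If $u$ solves \eqref{pb} in $B_2$, $|\nabla u|\leq M$ in $B_2$, and $\D(u,B_1)\leq\eps$ for some $\eps\in(0,\eps_1]$, then
\[\D(u,B_r)\leq C_1\eps\,(r^\lambda+\delta)\qquad\textrm{for}\quad r\in(0,1).\]
\end{lem}

\begin{proof}
Since $p>2$, we can fix $q$ with $1<q<\min\{2,p-1\}$.
Set
\[k=\frac q{q-1}>2,\qquad\kappa=\frac{q}{2p-2-q}\in(0,1),\]
and fix an even integer $N>2$ with $1-2/N\geq\kappa$.
Define
\[G(h)=\frac{|h|^k}{k}+M^q+1,\qquad\zeta(y)=\delta+|2y|^N,\qquad\rho(y)=\eps\,\zeta(y),\]
and
\[P(x,y)=\rho(y)\,G\Big(\frac{x-y}{\rho(y)}\Big).\]
Young's inequality gives $M|h|-G(h)\leq-1$, and hence
\begin{equation}\label{young}
u(x)-P(x,y)\leq u(y)-\rho(y)\qquad\textrm{for}\quad x,y\in B_2.
\end{equation}
For $x_0\in\overline{B_{3/2}}$, $x_1,x_2\in\overline{B_1}$, and $\theta\in[0,1]$, write $y=\theta x_1+(1-\theta)x_2$ and consider
\[\Phi=u(x_0)-\theta u(x_1)-(1-\theta)u(x_2)-\eps L\,\theta(1-\theta)|x_1-x_2|^\lambda-P(x_0,y).\]
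We claim that $\Phi\leq0$ if $L=L(n,p,\lambda,M)\geq1$ is large and $\eps$ is small.
The lemma follows by taking $x_0=y$ and $x_1,x_2\in B_r$, because then
\[P(y,y)\leq(M^q+1)\,\eps\,\big(\delta+(2r)^N\big).\]

In the rest of the proof, $C$ and $c$ are positive constants that depend only on $n,p,\lambda,M$, and not on $L,\delta,\eps$.
We write $o(1)$ for quantities that tend to $0$ as $\eps\downarrow0$, uniformly in $u$, when $L$ and $\delta$ are fixed.
For a symmetric matrix $H$ we write $H[v]=Hv\cdot v$.

Suppose that $\Phi$ has a positive maximum, attained at $(x_0,x_1,x_2,\theta)$.
Let
\[\ell=|x_1-x_2|,\qquad h=\frac{x_0-y}{\rho(y)}.\]
From now on $\rho$, $\zeta$, and their derivatives are evaluated at the corresponding point $y$.

\vspace{2mm}
\noindent\emph{Step 1: the maximum is interior.}
By \eqref{young},
\[0<\Phi\leq u(y)-\theta u(x_1)-(1-\theta)u(x_2)-\rho\leq\eps(1-\zeta).\]
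Thus $0<\theta<1$, $\ell>0$, $\zeta<1$, and $|y|<1/2$.
Since $|\nabla\zeta|\leq2N\zeta^{1-1/N}$, we also get
\begin{equation}\label{rho}
\frac{|\nabla\rho|^2}{\rho}\leq C\eps\,\zeta^\kappa\leq C\eps,\qquad|\nabla\rho|+|D^2\rho|\leq C\eps.
\end{equation}
Replacing $x_0$ by $y$ cannot increase $\Phi$, so $|h|^k/k\leq M|h|$.
Hence $|h|\leq C$, and $x_0\in B_1$ when $\eps$ is small.

To bound $\ell$, assume by symmetry that $\theta\leq1/2$.
Replace $x_1$ by $(x_1+x_2)/2$ and $\theta$ by $2\theta$.
This leaves $y$ unchanged.
It increases $\theta u(x_1)+(1-\theta)u(x_2)$ by at most $2\theta\eps$, and it multiplies $\theta(1-\theta)\ell^\lambda$ by a factor of at most $2^{1-\lambda}$.
By maximality,
\[(1-2^{1-\lambda})\,L\,(1-\theta)\,\ell^\lambda\leq2.\]
For $L$ large we obtain $\ell<1/2$, and therefore $x_1,x_2\in B_1$.

\vspace{2mm}
\noindent\emph{Step 2: the three gradients are nonzero and close to each other.}
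Let
\[\xi_j=\nabla u(x_j),\qquad g=|\xi_0|\leq M,\qquad e=\frac{x_1-x_2}{\ell},\qquad\xi=-\nabla_yP(x_0,y).\]
The first derivatives of $\Phi$ in $x_0$, $x_1$, and $x_2$ vanish, which gives
\begin{gather}
\xi_0=\nabla G(h),\qquad\xi=\xi_0-\big(G(h)-h\cdot\nabla G(h)\big)\nabla\rho,\label{first0}\\
\xi_1=\xi-\eps L\lambda(1-\theta)\ell^{\lambda-1}e,\qquad\xi_2=\xi+\eps L\lambda\theta\,\ell^{\lambda-1}e.\label{first1}
\end{gather}
In particular $g=|h|^{k-1}$, so that $0\leq D^2G(h)\leq Cg^{2-q}\,{\rm Id}$.
Moreover,
\begin{equation}\label{close}
\theta\xi_1+(1-\theta)\xi_2=\xi,\qquad|\xi-\xi_0|\leq C|\nabla\rho|,\qquad|\xi_1-\xi|+|\xi_2-\xi|\leq2L\eps.
\end{equation}

Since $\Phi>0$ and $u\geq0$, we have $u(x_0)>0$.
If $g=0$, then $x_0=y$, and maximality gives
\[u(x)\leq u(x_0)+\rho^{1-k}|x-x_0|^k\qquad\textrm{near}\quad x_0.\]
This contradicts \eqref{nondeg}, because $k>p'$.
Hence $g>0$, and $u$ is smooth near $x_0$, with $D^2u(x_0)\leq\rho^{-1}D^2G(h)$.
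Inserting this in \eqref{nondiv}, we find
\begin{equation}\label{defs}
s:=\rho\,g^{q-p}\leq C.
\end{equation}
Thus $g^{p-q}\geq c\delta\eps$.
Since $p-q>1$, it follows that
\begin{equation}\label{epsg}
\eps/g=o(1).
\end{equation}
By \eqref{rho} and \eqref{close}, the vectors $\xi,\xi_1,\xi_2$ lie in $B_{g/2}(\xi_0)$ when $\eps$ is small.
So $u$ is smooth near $x_1$ and $x_2$ as well, and \eqref{nondiv} holds at all three points.

\vspace{2mm}
\noindent\emph{Step 3: the second variation.}
Given $v_0,v_1,v_2\in\R^n$ and $\tau\in\R$, we differentiate $\Phi$ twice at $t=0$ along
\[t\mapsto(x_0+tv_0,\ x_1+tv_1,\ x_2+tv_2,\ \theta+t\tau/\ell).\]
Write $\bar v=\theta v_1+(1-\theta)v_2$.
The point $y$ has velocity $w=\bar v+\tau e$ and acceleration $2\tau(v_1-v_2)/\ell$.
Therefore
\begin{align*}
0\geq{}&D^2u(x_0)[v_0]-\theta D^2u(x_1)[v_1]-(1-\theta)D^2u(x_2)[v_2]-D^2P(x_0,y)[(v_0,w)]\\
&+\frac{2\tau}{\ell}\Big((\xi-\xi_1)\cdot v_1-(\xi-\xi_2)\cdot v_2\Big)\\
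&+\eps L\ell^{\lambda-2}\Big(2\tau^2-2\lambda\tau(1-2\theta)\,e\cdot(v_1-v_2)-\lambda\theta(1-\theta)|v_1-v_2|^2\Big),
\end{align*}
where we used that the Hessian of $|z|^\lambda$ is at most $\lambda|z|^{\lambda-2}\,{\rm Id}$.
By \eqref{first1}, the second line equals
\[2\eps L\ell^{\lambda-2}\lambda\tau\,e\cdot\big((1-\theta)v_1+\theta v_2\big),\]
and we note that $(1-\theta)v_1+\theta v_2-(1-2\theta)(v_1-v_2)=\bar v$.
Also,
\begin{align*}
D^2P(x_0,y)[(v_0,w)]={}&\frac1\rho D^2G(h)\big[v_0-w-(\nabla\rho\cdot w)h\big]\\
&+\big(G(h)-h\cdot\nabla G(h)\big)D^2\rho[w].
\end{align*}
Using \eqref{rho}, $|h|\leq C$, and $g^{2-q}\leq C$, we arrive at
\begin{equation}\label{second}
\begin{split}
&D^2u(x_0)[v_0]-\theta D^2u(x_1)[v_1]-(1-\theta)D^2u(x_2)[v_2]\\
&\qquad+\eps L\ell^{\lambda-2}\big(2\tau^2+2\lambda\tau\,e\cdot\bar v-|v_1-v_2|^2\big)
\leq C\frac{g^{2-q}}{\rho}|v_0-w|^2+C\eps|w|^2.
\end{split}
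\end{equation}

\vspace{2mm}
\noindent\emph{Step 4: choice of the variations.}
Let $S_j=A(\xi_j)^{1/2}$ and $\bar S=\theta S_1+(1-\theta)S_2$.
The map $A^{1/2}$ is smooth away from the origin and homogeneous of degree $(p-2)/2$.
When we expand $S_1$ and $S_2$ around $\xi$, the linear terms cancel in $\bar S$ by \eqref{close}.
Hence
\begin{equation}\label{roots}
|S_1-S_2|\leq Cg^{\frac{p-2}2}\,\frac{L\eps}{g},\qquad|\bar S-S_0|\leq Cg^{\frac{p-2}2}E,\qquad E:=\frac{|\nabla\rho|}{g}+\frac{L^2\eps^2}{g^2}.
\end{equation}
By \eqref{rho} and \eqref{epsg}, $E=o(1)$.

Choose an orthonormal basis $f_1,\dots,f_n$ such that $S_0f_1=b\,e$ with $b>0$.
Then $g^{p-2}\leq b^2\leq(p-1)g^{p-2}$.
Let $\eta>0$.
For each $i$ we apply \eqref{second} with $v_1=S_1f_i$, $v_2=S_2f_i$, and
\[
\begin{aligned}
v_0&=-(1+\eta)S_0f_1,&\quad\tau&=-2b&\qquad&\textrm{if}\quad i=1,\\
v_0&=(1+\eta)S_0f_i,&\quad\tau&=0&\qquad&\textrm{if}\quad i\geq2.
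\end{aligned}
\]
We have $w=\pm S_0f_i+(\bar S-S_0)f_i$, with the same sign as in $v_0$.
Thus, for small $\eps$,
\[|w|^2\leq Cg^{p-2},\qquad|v_0-w|^2\leq Cg^{p-2}(\eta^2+E^2),\qquad|v_1-v_2|^2=o(1)\,g^{p-2}.\]
For $i=1$ we also have
\[2\tau^2+2\lambda\tau\,e\cdot\bar v=4(2-\lambda)b^2+o(1)\,g^{p-2}.\]
Now we add the $n$ inequalities.
By \eqref{nondiv}, $\sum_iD^2u(x_j)[S_jf_i]=1$ for $j=0,1,2$.
So the terms with $D^2u$ add up to $(1+\eta)^2-1\geq2\eta$.
Recalling that $\ell^{\lambda-2}\geq1$ and $s=\rho g^{q-p}$, we get, for small $\eps$,
\[2\eta+(2-\lambda)L\eps g^{p-2}\leq\frac{C}{s}(\eta^2+E^2)+C\eps g^{p-2}.\]
Choosing $\eta=s/C$, with this same constant $C$, yields
\begin{equation}\label{key}
c\,s+(2-\lambda)L\eps g^{p-2}\leq C\frac{E^2}{s}+C\eps g^{p-2}.
\end{equation}

\vspace{2mm}
\noindent\emph{Step 5: absorbing the error.}
We treat the two terms of $E$ separately.
By \eqref{rho} and the definition of $\kappa$,
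\[\frac{|\nabla\rho|^2}{g^2s}=\frac{|\nabla\rho|^2}{\rho}\,g^{p-2-q}\leq C\eps\,\zeta^\kappa g^{p-2-q}=C\,s^\kappa\big(\eps g^{p-2}\big)^{1-\kappa}.\]
By \eqref{epsg} and $p-q>1$,
\[\frac{L^2\eps^2}{g^2s}=\frac{L^2g^{p-q-1}}{\zeta}\,\frac\eps g\leq\frac{L^2M^{p-q-1}}{\delta}\,\frac\eps g=o(1).\]
Therefore
\[\frac{E^2}s\leq Cs^\kappa\big(\eps g^{p-2}\big)^{1-\kappa}+o(1)\,s.\]
Since $\kappa<1$, Young's inequality and \eqref{key} give, for small $\eps$,
\[(2-\lambda)L\eps g^{p-2}\leq C\eps g^{p-2}.\]
The constant $C$ is independent of $L$ and $\delta$.
We first fix $L$ large enough for Step 1 and larger than $C/(2-\lambda)$, and then take $\eps_1$ small.
This gives a contradiction, so $\Phi\leq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-convex}]
Fix $x_0\in\{u=0\}\cap B_{1/2}$.
For $r\leq1/8$, the function $u_r(x)=r^{-p'}u(x_0+rx)$ solves \eqref{pb} in $B_4$.
By \eqref{growth}, $|\nabla u_r|\leq M$ in $B_2$ for some $M=M(n,p)\geq1$.
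Set
\[a(r)=\D(u_r,B_1)=r^{-p'}\D\big(u,B_r(x_0)\big).\]
Take $\lambda=(\beta+2)/2$, and let $C_1$ be given by Lemma \ref{lem-step}.
Choose $r_0\in(0,1)$ with $2C_1r_0^\lambda\leq r_0^\beta$, and let $\eps_1$ correspond to $\delta=r_0^\lambda$.
Applying the lemma to $u_r$ with $\eps=a(r)$, we get
\[a(r_0r)\leq r_0^{\beta-p'}a(r)\qquad\textrm{whenever}\quad r\leq1/8\quad\textrm{and}\quad a(r)\leq\eps_1;\]
the case $a(r)=0$ is trivial.

Let $\eps_0=8^{-p'}\eps_1$, so that $a(1/8)\leq8^{p'}\D(u,B_1)\leq\eps_1$.
Since $\beta>p'$, the inequality can be iterated, and
\[a(r_0^j/8)\leq8^{p'}r_0^{j(\beta-p')}\,\D(u,B_1)\qquad\textrm{for all}\quad j\geq0.\]
The estimate for all $r\leq1/2$ follows because $\D(u,B_r(x_0))$ is nondecreasing in $r$.
Finally, $\D(u_r,B_R)\leq CR^\beta r^{\beta-p'}\to0$ as $r\downarrow0$ for each $R$, so every blow-up is convex.
\end{proof}

\section{Regular and singular free boundary points}\label{sec-fb}

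Fix $\gamma\in(0,\frac{p-2}p)$ and set $\beta=p'(1+\gamma)$, which belongs to $(p',2)$.
Until the end of the proof of Theorem \ref{thm-dich}, $u$ is a solution in $B_1$ that satisfies \eqref{small}, with $\eps_0$ given by Theorem \ref{thm-convex}.

We follow the classical scheme \cite{Caf77,Caf98}.
Almost convexity makes the free boundary Lipschitz wherever the contact set is thick.
A boundary Harnack inequality then gives $C^{1,\alpha}$ regularity, as in \cite{AC85}.
The first lemma turns a ball in the convex hull of the contact set into a cone in the contact set itself.

\begin{lem}\label{lem-cone}
There is $K=K(n,p,\gamma)$ with the following property.
Let $x\in\{u=0\}\cap B_{1/2}$ and $r\leq1/2$.
Suppose that the convex hull of $\{u=0\}\cap B_r(x)$ contains $x+B_R(a)$, with $R>Kr^{1+\gamma}$.
Then
\[u=0\qquad\textrm{in}\quad x+tB_{R-Kr^{1+\gamma}}(a)\qquad\textrm{for every}\quad t\in(0,1].\]
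\end{lem}

\begin{proof}
Let $H$ be that convex hull.
By Carath\'eodory's theorem, each point of $H$ is a convex combination of $n+1$ zeros of $u$ in $B_r(x)$.
Hence, by Theorem \ref{thm-convex},
\[u\leq n\,\D\big(u,B_r(x)\big)\leq c_0\big(K_0r^{1+\gamma}\big)^{p'}\qquad\textrm{in}\quad H\]
for some $K_0=K_0(n,p,\gamma)$.
By \eqref{nondeg}, $u$ vanishes at the center of any closed ball of radius $K_0r^{1+\gamma}$ contained in $H$.
Since $x\in H$, we have $x+tB_R(a)\subset H$ for $0<t\leq1$.
Therefore
\[u=0\quad\textrm{in}\quad x+tB_{R_1}(a)\quad\textrm{for}\quad t\in[1/2,1],\qquad R_1=R-2K_0r^{1+\gamma}.\]
For $t=1/2$ this ball lies in $B_{r/2}(x)$.
So we can repeat the argument with $(r/2,a/2,R_1/2)$ in place of $(r,a,R)$.
By induction, $u=0$ in $x+tB_{R_j}(a)$ for $t\in[2^{-j},2^{1-j}]$, where
\[R_{j+1}=R_j-2K_0\,2^{-j\gamma}r^{1+\gamma}.\]
The lemma follows with $K=2K_0/(1-2^{-\gamma})$.
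\end{proof}

Next we show that a uniform cone forces the gradient to have its maximal size.
We write $d(z)={\rm dist}(z,\{u=0\})$.

\begin{lem}\label{lem-grad}
Let $x_0\in\partial\{u>0\}\cap B_{1/2}$, and let $B$ be an open ball.
Suppose that
\begin{equation}\label{cone}
u=0\quad\textrm{in}\quad x+tB\qquad\textrm{for all }t\in(0,1]\textrm{ and all }x\in\{u=0\}\textrm{ near }x_0.
\end{equation}
Then, for each vector $e$ with $-e\in B$, there is $c>0$ such that
\[\partial_eu\geq c\,d^{\frac1{p-1}}\qquad\textrm{near}\quad x_0.\]
\end{lem}

\begin{proof}
If not, there are points $z_j\to x_0$ with $d_j=d(z_j)>0$ and
\[\limsup_{j\to\infty}\,d_j^{-\frac1{p-1}}\partial_eu(z_j)\leq0.\]
Let $x_j$ be a zero of $u$ nearest to $z_j$, and let $v_j(x)=d_j^{-p'}u(x_j+d_jx)$.
By \eqref{growth}, along a subsequence $v_j\to v\geq0$ in $C^1_{\rm loc}(\R^n)$ and $(z_j-x_j)/d_j\to z$.
Then $\partial_ev(z)\leq0$.
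By Theorem \ref{thm-convex} at the points $x_j$, the function $v$ is convex.
By \eqref{cone}, it vanishes in the open cone $\mathcal C=\bigcup_{t>0}tB$.

At each point of $B_1(z)$ we have $v_j>0$ for large $j$.
So \eqref{nondeg} shows that $v$ does not vanish identically on any ball contained in $B_1(z)$.
If $v(z)=0$, then $v$ would vanish on the convex hull of $\{z\}\cup\mathcal C$, which contains such a ball.
Hence $v(z)>0$.

For $T$ large we have $z-Te\in TB$, so $v(z-Te)=0$.
Convexity now gives $\partial_ev(z)\geq v(z)/T>0$, a contradiction.
\end{proof}

We will use the boundary Harnack inequality of Fabes, Jerison, and Kenig \cite{FJK83} in the following form.
Let $\omega$ be a Muckenhoupt $A_2$ weight, and let $\mathcal A$ be a measurable symmetric matrix with $C^{-1}\omega\,{\rm Id}\leq\mathcal A\leq C\omega\,{\rm Id}$.
Let $U$ be a Lipschitz domain and $x_0\in\partial U$.
If $w_1,w_2$ are positive solutions of ${\rm div}(\mathcal A\nabla w)=0$ in $U\cap B_r(x_0)$ that vanish continuously on $\partial U\cap B_r(x_0)$, then $w_1/w_2$ is H\"older continuous up to $\partial U$ near $x_0$.

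\begin{proof}[Proof of Theorem \ref{thm-dich}]
The contact set has density $1/2$ at $x_0$ in case (i), and density $0$ in case (ii).
So the two cases exclude each other.
We take $C=32nK$, assume that (ii) fails for some $r<1/4$, and prove (i).

\vspace{2mm}
\noindent\emph{Step 1: the free boundary is Lipschitz.}
By John's ellipsoid theorem, the convex hull of a bounded set $E$ contains an open ball of radius ${\rm MD}(E)/(2n)$.
Hence the convex hull of $\{u=0\}\cap B_r(x_0)$ contains a ball $x_0+B_R(a)$ with
\[R\geq16Kr^{1+\gamma}\geq4K(2r)^{1+\gamma}.\]
Let $x\in\{u=0\}\cap B_{1/2}$ with $|x-x_0|<R/4$.
Then the convex hull of $\{u=0\}\cap B_{2r}(x)$ contains $x+B_{3R/4}(a)$.
By Lemma \ref{lem-cone}, condition \eqref{cone} holds with $B=B_{R/2}(a)$.

Since $x_0$ is a free boundary point, $0\notin B$.
So we may choose coordinates with $a=-|a|e_n$.
Condition \eqref{cone} says that a fixed truncated cone, pointing downward, can be attached to each nearby zero of $u$ within $\{u=0\}$.
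It also gives $u>0$ just above $x_0$, since otherwise $x_0$ would be interior to $\{u=0\}$.
Therefore, near $x_0$,
\[\{u>0\}=\{x_n>\psi(x')\}\]
for a Lipschitz function $\psi:\R^{n-1}\to\R$.

\vspace{2mm}
\noindent\emph{Step 2: the free boundary is $C^{1,\alpha}$.}
Fix $\sigma>0$ so small that $-|a|(e_n+\sigma e_i)\in B$ for all $i<n$.
By Lemma \ref{lem-grad} and \eqref{growth}, near $x_0$ we have
\begin{equation}\label{comparable}
\partial_nu\simeq\partial_nu+\sigma\partial_iu\simeq|\nabla u|\simeq d^{\frac1{p-1}}.
\end{equation}
In particular $u$ is smooth in $\{u>0\}$ near $x_0$.
There, $\partial_nu$ and $\partial_nu+\sigma\partial_iu$ are positive solutions of
\[{\rm div}\big(A(\nabla u)\nabla w\big)=0,\]
and they vanish continuously on the free boundary.
By \eqref{comparable}, $A(\nabla u)$ is comparable to $\omega\,{\rm Id}$, where
\[\omega(x)=|x_n-\psi(x')|^{\frac{p-2}{p-1}}.\]
This is an $A_2$ weight, because $0<\frac{p-2}{p-1}<1$.
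We extend the coefficients by $\omega\,{\rm Id}$ and apply the boundary Harnack inequality.
It shows that $\partial_iu/\partial_nu$ is $C^\alpha$ up to the free boundary near $x_0$, for some $\alpha>0$.
Thus the level sets $\{u=t\}$, for small $t>0$, are graphs with a uniform $C^{1,\alpha}$ bound near $x_0$.
They converge to the graph of $\psi$ as $t\downarrow0$, so $\psi\in C^{1,\alpha}$ near $x_0'$.

\vspace{2mm}
\noindent\emph{Step 3: the blow-up.}
By Step 2, $\nabla u/|\nabla u|\to\nu$ as $x\to x_0$ in $\{u>0\}$.
So every blow-up at $x_0$ has the form $\phi(x\cdot\nu)$, with $\phi\in C^1(\R)$ and $\phi=0$ on $(-\infty,0]$.
By \eqref{comparable}, $\phi'>0$ on $(0,\infty)$.
Passing to the limit in the equation gives $((\phi')^{p-1})'=1$ there, and hence $\phi(t)=t_+^{p'}/p'$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(a) If a blow-up at $x_0$ is convex, then $r^{-p'}u(x_0+rx)$ satisfies \eqref{small} for some $r>0$.
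Theorems \ref{thm-convex} and \ref{thm-dich} then apply at all free boundary points in $B_{r/2}(x_0)$.

(b) For large $j$, the function $R_j^{-p'}u(R_jx)$ satisfies \eqref{small}.
Theorem \ref{thm-convex} at the origin gives $\D(u,B_r)\leq Cr^\beta R_j^{p'-\beta}$ for $r\leq R_j/2$.
Letting $j\to\infty$, we find $\D(u,B_r)=0$ for every $r$.
\end{proof}

\end{document}
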